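\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathbb S}
\newcommand{\cont}{\mathfrak c}
\newcommand{\uo}{\mathfrak u_0}
\newcommand{\po}{\mathfrak p_0}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\LQC}{\mathrm{LQC}}

\title[A pigeonhole proof for groups of null sequences]
{A pigeonhole proof that certain metrizable groups of null sequences are not Mackey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_0(X)$ be the group of null sequences in an infinite compact metrizable
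abelian group $X$, with the uniform topology. Dikranjan, Mart\'in-Peinador and
Tarieladze proved that this locally quasi-convex Polish group has countable dual
exactly when $X$ is connected. They deduced that, for such $X$, the product
topology makes $c_0(X)$ a precompact metrizable group which is not Mackey.

This note gives a short elementary proof of both results. The main step is that
for connected $X$ a continuous character of $c_0(X)$ involves only finitely many
coordinates. It is obtained by applying the pigeonhole principle twice to the
roots of unity of a fixed order. No summability arguments, compactness of polars
or Baire category are needed.
\end{abstract}

\maketitle

\section{Introduction}

A metrizable locally convex space carries the finest locally convex topology with
its given dual. For abelian groups, the corresponding property is formulated in
the class $\LQC$ of Hausdorff locally quasi-convex groups
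(Definition~\ref{qc}).

\begin{definition}
A group $(G,\mu)\in\LQC$ is a \emph{Mackey group in} $\LQC$ if $\nu\le\mu$
whenever $(G,\nu)\in\LQC$ and the topologies $\nu$ and $\mu$ have the same
continuous characters.
\end{definition}

Chasco, Mart\'in-Peinador and Tarieladze \cite{CMT} showed that complete
metrizable members of $\LQC$ have this property. That metrizability alone is not
enough was discovered by Dikranjan, Mart\'in-Peinador and Tarieladze
\cite{DMT1,DMT2}. Further counterexamples, on the group $\Z$, are given in
\cite{AB}.

The examples of \cite{DMT1} are groups $c_0(X)$ of null sequences, considered with
the uniform topology $\uo$ and the product topology $\po$. The two statements
below are the main theorem of \cite{DMT1}, stated in its introduction, and its
application \cite[Theorem 7.5]{DMT1}.

\begin{theorem}\label{main}
For every infinite compact metrizable abelian group $X$, the group
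$G=(c_0(X),\uo)$ is Polish, locally quasi-convex and not precompact. Moreover,
the following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ is connected;
\item[(ii)] $G^\wedge=(X^\wedge)^{(\N)}$;
\item[(iii)] $\Card G^\wedge=\aleph_0$;
\item[(iv)] $\Card G^\wedge<\cont$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{mackey}
If the group $X$ in Theorem~\ref{main} is connected, then:
\begin{itemize}
\item[(a)] the locally quasi-convex Polish topology $\uo$ has the same continuous
characters as $\po$;
\item[(b)] $(c_0(X),\po)$ is a connected precompact metrizable member of $\LQC$,
and it is not a Mackey group in $\LQC$.
\end{itemize}
\end{theorem}

The difficulty lies in (i)$\Rightarrow$(ii). In \cite{DMT1} a character of $G$ is
represented by a sequence $(\xi_n)$ in a $\beta$-dual, which is defined by
convergence of infinite products. The polar of a neighborhood in $X$ is finite,
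so only finitely many characters occur among the $\xi_n$. A subsequence lemma,
an auxiliary class $\mathfrak B$ of groups, and the construction of a null
sequence with divergent product then show that no nontrivial character occurs
infinitely often. The proof of (iv)$\Rightarrow$(i) uses $\mathfrak B$ again,
together with Osgood's theorem on Baire spaces.

The idea of the present proof is to look for a repeated \emph{value} in place of
a repeated character. On a given neighborhood of zero, every nontrivial character
of a compact connected group takes as a value some $q$-th root of unity other
than $1$, where $q$ depends only on the neighborhood. A root shared by infinitely
many coordinates would have all its powers in the right half-plane, which is
impossible. This is the whole of Proposition~\ref{connected}, and it replaces all
the tools just listed. For the converse, one open subgroup yields $\cont$
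characters directly (Proposition~\ref{disconnected}).

Several ingredients are not new. The coordinate characters $\xi_n$, the routine
facts of Section~\ref{null}, the family of characters in
Proposition~\ref{disconnected}, and the passage from Theorem~\ref{main} to
Theorem~\ref{mackey} come from \cite{DMT1}. The first use of the pigeonhole
principle is Dirichlet's classical box argument. The absence of small subgroups
in the circle is also what determines the dual of a product, as in \cite{K}. For
the circle itself, $c_0(X)$ was considered by Rolewicz \cite{R}, and its dual was
known earlier; see \cite{N}, \cite[pp.~20--21]{DPS} and \cite{G1}. Gabriyelyan
later studied the dual for more general $X$ \cite{G2}, and proved that
$(c_0(X),\uo)$ is reflexive for locally compact $X$ \cite{G3}. The comparison of
proofs made above is with \cite{DMT1}; I have not been able to consult the full
texts of \cite{DMT2,G2,G3}. No result of any of these papers is used below.

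Sections~\ref{lqc} and~\ref{null} verify the topological properties of $c_0(X)$.
Section~\ref{dual} contains the new argument and can be read directly after the
notation. The two theorems are deduced in Section~\ref{appl}.

\subsection*{Notation and terminology}
All groups are abelian and Hausdorff, $\mathcal N(X)$ is the set of neighborhoods
of $0$ in $X$, and $\cont=2^{\aleph_0}$. The multiplicative circle group is
$\Sc$, and $\Sc_+=\{z\in\Sc:\operatorname{Re}z\ge0\}$. Observe that
\begin{equation}\label{nss}
\text{if } z\in\Sc \text{ and } z^m\in\Sc_+ \text{ for all } m\ge1,
\text{ then } z=1.
\end{equation}
Indeed, if $z=e^{\pm i\theta}$ with $0<\theta\le\pi/2$, the first multiple of
$\theta$ exceeding $\pi/2$ is at most $\pi$. The group of continuous homomorphisms
$X\to\Sc$ is denoted by $X^\wedge$.

The group $c_0(X)\subset X^\N$ consists of the sequences ${\bf x}=(x_n)$ with
$x_n\to0$, and $X^{(\N)}$ is its subgroup of finitely supported sequences. The sets
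\[
[V]:=V^\N\cap c_0(X),\qquad V\in\mathcal N(X),
\]
form a basis at zero for $\uo$. The topology $\po$ is induced by the product
topology, so $\po\le\uo$. Write $p_n({\bf x})=x_n$, and let $\nu_n(x)$ be the
sequence with $x$ in place $n$ and $0$ elsewhere. These homomorphisms are
continuous for both topologies. The truncations $\sum_{n\le N}\nu_n(x_n)$ of a
null sequence ${\bf x}$ converge uniformly to ${\bf x}$. Hence
\begin{equation}\label{dense}
X^{(\N)}\text{ is dense in }(c_0(X),\uo).
\end{equation}

If ${\bf h}=(\xi_n)\in(X^\wedge)^{(\N)}$, that is, $\xi_n\in X^\wedge$ and
$\xi_n=1$ for almost all $n$, then
\[
\chi_{\bf h}({\bf x}):=\prod_n\xi_n(x_n)
\]
defines a $\po$-continuous character of $c_0(X)$. Since
$\chi_{\bf h}\circ\nu_n=\xi_n$, the homomorphism ${\bf h}\mapsto\chi_{\bf h}$ from
$(X^\wedge)^{(\N)}$ to $G^\wedge$ is injective. Condition (ii) of
Theorem~\ref{main} means that it is onto.

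Three textbook facts are used. For a compact group $X$, the elements of $X^\wedge$
separate points \cite[(22.17)]{HR}. If $X$ is also metrizable, then $X^\wedge$ is
countable \cite[(24.15)]{HR}, and the topology of $X$ comes from an invariant
metric \cite[(8.3)]{HR}.

\section{Locally quasi-convex groups}\label{lqc}

\begin{definition}[Vilenkin \cite{V}]\label{qc}
A subset of a topological group $G$ is \emph{quasi-convex} if it is an
intersection of sets $\kappa^{-1}(\Sc_+)$ with $\kappa\in G^\wedge$. The group is
\emph{locally quasi-convex} if it has a basis of quasi-convex neighborhoods of
zero.
\end{definition}

Compact groups are well known to be locally quasi-convex, in the following
explicit way.

\begin{lemma}\label{basis}
In a compact group $X$, the sets $V_F=\bigcap_{\xi\in F}\xi^{-1}(\Sc_+)$, with
$F\subset X^\wedge$ finite, form a basis of $\mathcal N(X)$.
\end{lemma}

\begin{proof}
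Each $V_F$ is a closed neighborhood of $0$. By separation of points and
\eqref{nss}, the intersection of all the $V_F$ is $\{0\}$. This family is closed
under finite intersections, so by compactness every open neighborhood of $0$
contains one of its members.
\end{proof}

\section{The group of null sequences}\label{null}

\begin{proposition}\label{basic}
Let $X\ne\{0\}$ be a compact metrizable group.
\begin{itemize}
\item[(a)] $\uo$ and $\po$ are locally quasi-convex.
\item[(b)] $\uo$ is Polish and not precompact, while $\po$ is metrizable and
precompact.
\item[(c)] If $X$ is connected, then $c_0(X)$ is connected in both topologies.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{basis}, the quasi-convex sets
\[
\bigcap_{n\in I}\ \bigcap_{\xi\in F}(\xi\circ p_n)^{-1}(\Sc_+),
\qquad F\subset X^\wedge\text{ finite},
\]
form a basis at zero for $\uo$ when $I=\N$, and for $\po$ when $I$ runs over the
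finite subsets of $\N$.

(b) Let $\rho$ be an invariant metric for $X$. The metric $\sup_n\rho(x_n,y_n)$
induces $\uo$. It is complete on $c_0(X)$, because $X$ is complete and a uniform
limit of null sequences is null. If $D\ni0$ is countable and dense in $X$, the
countably many finitely supported sequences with entries in $D$ are dense, by
\eqref{dense}. For $a\ne0$ the points $\nu_n(a)$ are at mutual distance
$\rho(a,0)>0$, so $\uo$ is not precompact. Finally, $(c_0(X),\po)$ is a subgroup
of the compact metrizable group $X^\N$.

(c) The group $X^{(\N)}$ is an increasing union of continuous images of the
connected spaces $X^n$. By \eqref{dense}, $\uo$ is connected, and so is the
coarser topology $\po$.
\end{proof}

\section{The topological dual of $(c_0(X),\uo)$}\label{dual}

In this section $G=(c_0(X),\uo)$, and $X$ need not be metrizable.

\begin{proposition}\label{connected}
If $X$ is compact and connected, then every $\kappa\in G^\wedge$ equals
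$\chi_{\bf h}$ for some ${\bf h}\in(X^\wedge)^{(\N)}$.
\end{proposition}

\begin{proof}
Put $\xi_n=\kappa\circ\nu_n\in X^\wedge$. Choose $V,W\in\mathcal N(X)$ with
$\kappa([V])\subset\Sc_+$ and $W-W\subset V$, and an integer $q$ such that fewer
than $q$ translates of $W$ cover $X$.

If $\xi_n\ne1$, then $\xi_n(X)$ is a nontrivial connected subgroup of $\Sc$, hence
all of $\Sc$. Pick a preimage under $\xi_n$ of each $q$-th root of unity. Two of
these $q$ points lie in the same translate of $W$. Their difference $v_n$ belongs
to $V$, and $\xi_n(v_n)$ is a $q$-th root of unity other than $1$.

Suppose that $\xi_n\ne1$ for infinitely many $n$. Then $\xi_n(v_n)$ is one and the
same root $\zeta\ne1$ for infinitely many indices $n_1<n_2<\cdots$. For every
$m\ge1$,
\[
\zeta^m=\kappa\bigl(\nu_{n_1}(v_{n_1})+\dots+\nu_{n_m}(v_{n_m})\bigr)
\in\kappa([V])\subset\Sc_+,
\]
contrary to \eqref{nss}. Therefore ${\bf h}:=(\xi_n)\in(X^\wedge)^{(\N)}$. The
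continuous characters $\kappa$ and $\chi_{\bf h}$ agree on $X^{(\N)}$, so they are
equal by \eqref{dense}.
\end{proof}

\begin{proposition}\label{disconnected}
If $X$ is compact and not connected, then $\Card G^\wedge\ge\cont$.
\end{proposition}

\begin{proof}
Take a clopen set $C$ with $0\in C\ne X$. Being compact and open, it satisfies
$C+W\subset C$ for some symmetric $W\in\mathcal N(X)$. So $W$ generates an open
subgroup $H\subset C$. The quotient $X/H$ is finite and nontrivial, hence there is
$\xi\in X^\wedge\setminus\{1\}$ with $\xi(H)=\{1\}$. For $A\subset\N$ put
\[
\kappa_A({\bf x})=\prod_{n\in A}\xi(x_n),\qquad {\bf x}\in c_0(X).
\]
Almost all terms of a null sequence lie in $H$, so almost all factors equal $1$.
Thus $\kappa_A$ is a homomorphism, and it is continuous because it is trivial on
$[H]$. As $\kappa_A\circ\nu_n\ne1$ exactly when $n\in A$, distinct sets $A$ give
distinct characters.
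\end{proof}

\begin{remark}
Proposition~\ref{connected} extends at once to every precompact group $X$ without
proper open subgroups. The completion $K$ of $X$ has no proper open subgroup
either, so it is connected by the first lines of the preceding proof. The group
$c_0(X)$ is dense in $(c_0(K),\uo)$ by \eqref{dense}, so its continuous characters
extend to $c_0(K)$, where the proposition applies.

This also recovers \cite[Theorem 6.3]{DMT1}, which assumes that $X$ is precompact
and belongs to $\mathfrak B$. The latter means that $1$ is the only
$\xi\in X^\wedge$ for which $\prod_n\xi(x_n)$ converges for all null sequences.
Such a group has no proper open subgroup $H$, since a nontrivial character of
$X/H$ would violate the condition.
\end{remark}

\section{Applications: countable duals and non-Mackey groups}\label{appl}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is contained in Proposition~\ref{basic}(a),(b).

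(i)$\Rightarrow$(ii) is Proposition~\ref{connected}.

(ii)$\Rightarrow$(iii). The group $X^\wedge$ is countable and nontrivial, so
$(X^\wedge)^{(\N)}$ is countably infinite.

(iii)$\Rightarrow$(iv) is clear, and (iv)$\Rightarrow$(i) follows from
Proposition~\ref{disconnected}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mackey}]
(a) Since $\po\le\uo$, every $\po$-continuous character is $\uo$-continuous.
Conversely, by Proposition~\ref{connected} a $\uo$-continuous character is some
$\chi_{\bf h}$, and so it is $\po$-continuous.

(b) By Proposition~\ref{basic}, $(c_0(X),\po)$ is a connected precompact
metrizable member of $\LQC$. The locally quasi-convex topology $\uo$ has the same
continuous characters by (a). It is strictly finer than $\po$, because it is not
precompact. Hence $(c_0(X),\po)$ is not a Mackey group in $\LQC$.
\end{proof}

\end{document}
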